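# A short proof that tori in Engel manifolds can be made transverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gompf proved that every torus with trivial normal bundle in an Engel manifold can be made transverse by a $C^0$-small isotopy. We give an elementary, self-contained proof. The isotopy consists of three explicit oscillations: a spiral, a figure eight and a zigzag. No theorem of contact topology and no h-principle is used.

## 1. Introduction

An *Engel structure* on a 4-manifold $M$ is a plane field $\mathcal D$ such that $\mathcal E=[\mathcal D,\mathcal D]$ has rank 3 and $[\mathcal E,\mathcal E]=TM$. It determines a flag $\mathcal W\subset\mathcal D\subset\mathcal E\subset TM$. As in [Go], the flag is oriented, surfaces are closed and connected, and $M$ need not be compact. A surface $\Sigma\subset M$ is *transverse* if $T\Sigma\oplus\mathcal D=TM$ along $\Sigma$.

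**Theorem 1** (Gompf [Go, Theorem 1.1]). *A closed surface embedded in an Engel manifold is isotopic to a transverse surface if and only if it is a torus with trivial normal bundle. If so, the isotopy can be taken arbitrarily $C^0$-small.*

**Previous work.** Del Pino and Presas [PP] proved the h-principle for transverse immersions. Del Pino and Vogel [PV] constructed embedded transverse tori near curves, and Kegel [K] distinguished infinite families of these.

Gompf's is the only proof of Theorem 1 that I know of. It first cancels the tangencies with $\mathcal W$ and makes the torus convex in a contact hypersurface. It then normalizes the characteristic foliation, using a new $C^0$ version of Giroux's flexibility theorem, Legendrian realization and bypasses. Next it simplifies, by a sequence of surgeries, the curves along which transversality fails. It ends with a parametric Legendrian approximation with area control and a transverse pushoff.

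**What is new.** The statement is Gompf's; the proof is new. It uses none of the machinery above, and it never normalizes the characteristic foliation or the set where transversality fails. For suitable coordinates $(x,y)$ on the torus, the steps are as follows.

1. A spiral makes $\partial_x$ transverse to $\mathcal E$. It is the flow of one vector field, so embeddedness is automatic.
2. A figure eight produces a vector field $T$, nowhere tangent to the torus, with $TM=\mathcal D\oplus\langle\partial_x,T\rangle$.
3. A zigzag, the same on every $y$-circle, followed by a shear along $T$, makes the torus transverse.

The only outside facts used are basic differential topology: tubular neighborhoods, transversality, degree, and the openness of embeddings. Section 6, which is not needed for Theorem 1, shows that the same formula recovers Gompf's infinite families of transverse representatives.

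The oscillations have familiar sources. Spirals and corrugations go back to Nash [N] and to Gromov's convex integration [Gr]. Step 2 is in the spirit of the compression theorem [Gr, RS]. Zigzags are the standard way to approximate knots by Legendrian knots [Ge, §3.3]; see [CP] for families and [DR] for knots nowhere tangent to a Reeb field. No result from these works is assumed.

## 2. Notation

Since the flag is oriented, there is a frame $W,X,Y,Z$ of $TM$ with
$$\mathcal W=\langle W\rangle,\qquad \mathcal D=\langle W,X\rangle,\qquad \mathcal E=\langle W,X,Y\rangle=\ker\alpha .$$
By definition, $\mathcal W$ is the kernel of the nowhere zero 2-form $d\alpha|_{\mathcal E}$. Choose the sign of $\alpha$ so that $d\alpha(X,Y)>0$.

If $\Sigma$ is transverse, then $T\Sigma\cong (TM/\mathcal D)|_\Sigma$ is framed by $Y,Z$, and the normal bundle $\mathcal D|_\Sigma$ is framed by $W,X$. This proves the "only if" part of Theorem 1.

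From now on, $\Sigma$ is a torus with trivial normal bundle. Fix a metric on $M$. "By a small isotopy" means that the isotopy can be chosen to keep every point within any prescribed distance of its starting position. After each isotopy we call the new torus $\Sigma$ again and carry its coordinates $(x,y)\in(\mathbb R/\mathbb Z)^2$ along. Each step has its own large integer $N$, chosen last. The constants in $O(\cdot)$ are uniform on the torus and independent of $N$.

**Tilting.** Extend $(x,y)$ to tubular coordinates $(x,y,z)$, with $z\in\mathbb C$ and $\Sigma=\{z=0\}$. Let $v$ be a vector field along $\Sigma$, and put $n=dz(v)\colon\Sigma\to\mathbb C$. Given a function $R\colon\Sigma\to\mathbb R$, we may replace $x$ by
$$x+R\,\mathrm{Re}(\bar n z).$$
This gives new tubular coordinates on a smaller neighborhood. It changes neither $n$ nor the coordinates on $\Sigma$, and it adds $R|n|^2$ to $dx(v)$.

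So if $dx(v)>0$ at all zeros of $n$ in a compact subset of $\Sigma$, taking $R$ large there makes $dx(v)>0$ on the whole subset. The same holds with the opposite sign, and with $y$ in place of $x$.

## 3. The spiral

**Step 1.** *After a small isotopy, $\Sigma$ has coordinates $(x,y)$ with $\partial_x\notin\mathcal E$ everywhere.*

*Proof.* The 2-planes in $\mathbb R^4$ containing a given line form a closed submanifold of codimension 2 in the Grassmannian. By Thom transversality, after a perturbation $W$ is tangent to $\Sigma$ at only finitely many points.

Choose coordinates on $\Sigma$ with $dx(W)>0$ at these points. To do so, start with any coordinates and twist them inside a small disk around each point. By tilting, extend $x$ to a neighborhood of $\Sigma$ on which $dx(W)>0$. On this neighborhood put
$$A=X-\frac{dx(X)}{dx(W)}\,W,\qquad B=Y-\frac{dx(Y)}{dx(W)}\,W .$$
These fields lie in $\mathcal E\cap\ker dx$, and $d\alpha(A,B)=d\alpha(X,Y)>0$.

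For $p\in\Sigma$ and small $u=(u_1,u_2)\in\mathbb R^2$, let $\psi_p(u)$ be the image of $p$ under the time-one flow of $u_1A+u_2B$. Use polar coordinates $(r,\theta)$ for $u$. The map $\psi_p$ sends rays to curves tangent to $\mathcal E$, so
$$\psi_p^*\alpha=G_p(r,\theta)\,d\theta,\qquad G_p(0,\theta)=0 .$$
The form $\psi_p^*d\alpha=\partial_rG_p\,dr\wedge d\theta$ equals $d\alpha(A,B)\,du_1\wedge du_2$ at $u=0$. Hence it is positive near $u=0$, uniformly in $p$. It follows that $G_p(r,\theta)>0$ for all $p,\theta$ and all sufficiently small $r>0$. Fix such an $r$.

Now flow $\Sigma$ for time $r$ along the vector field
$$\cos(2\pi Nx)\,A+\sin(2\pi Nx)\,B .$$
This is an isotopy. It moves points by at most a constant times $r$, independently of $N$, so it is small. Because $x$ is constant along the flow lines, the final embedding is
$$f(p)=\psi_p(r,2\pi Nx),\qquad p=(x,y).$$
Therefore
$$\alpha(f_x)=2\pi N\,G_p(r,2\pi Nx)+O(1),$$
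which is positive everywhere for large $N$. ∎

## 4. The figure eight

**Step 2.** *After a further small isotopy, there is a vector field $T$ along $\Sigma$, nowhere tangent to $\Sigma$, such that along $\Sigma$*
$$\partial_x\notin\mathcal E\qquad\text{and}\qquad TM=\mathcal D\oplus\langle\partial_x,T\rangle. \tag{1}$$

*Proof.* By Step 1, condition (1) holds for $T=Y$. It is an open condition, and it is unaffected by adding multiples of $\partial_x$ to $T$. We must remove the tangencies of $T$ while keeping (1).

In tubular coordinates put $a=dy(T)$ and $n=dz(T)$. The map $(dy,dz)$ identifies $TM/\langle\partial_x\rangle$ with $\mathbb R\oplus\mathbb C$. So $(a,n)$ is nowhere zero, and its direction $\gamma\colon\Sigma\to S^2$ satisfies
$$\gamma^*TS^2\cong (TM|_\Sigma)/\langle\partial_x,T\rangle\cong\mathcal D|_\Sigma .$$
This bundle is trivial, so $\deg\gamma=0$.

Perturb $T$ so that both poles $(\pm1,0)$ are regular values of $\gamma$. Their preimages are finite sets, which together form the zero set of $n$. Enclose these two sets in the interiors of disjoint closed disks $D_+$ and $D_-$. The indices of the zeros of $n$ in $D_\pm$ add up to $\pm\deg\gamma=0$, so $n$ has winding number zero on $\partial D_\pm$. Hence there is a smooth nowhere zero function $m\colon\Sigma\to\mathbb C$ that equals $n$ outside a compact set $C\subset\operatorname{int}(D_+\cup D_-)$.

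By tilting $y$, arrange that $a>0$ on $D_+$ and $a<0$ on $D_-$. Subtract a multiple of $\partial_x$ from $T$, so that $T=(0,a,n)$ in the coordinates $(x,y,z)$. Extend $T$ off $\Sigma$ independently of $z$.

Consider the figure eight
$$e(s)=-\sin 4\pi s+i\cos 2\pi s .$$
Whenever $e'(s)$ is real, it equals $-4\pi$. Thus $e'$ avoids the ray $[0,\infty)$. Choose a smooth function $\rho\ge0$, supported in $\operatorname{int}(D_+\cup D_-)$, such that $\rho\,|m|\min|e'|>|n|$ on $C$. Then
$$n-\rho\,m\,e'(s)\ne0\qquad\text{on }\Sigma\times\mathbb R/\mathbb Z. \tag{2}$$
On $C$ this follows from the choice of $\rho$. Off $C$ the expression equals $m(1-\rho e'(s))$, which is nonzero.

Move $\Sigma$ linearly, through graphs, to
$$f(x,y)=(x,y,\sigma(x,y)),\qquad \sigma=\frac{\rho\,m}{Na}\,e(Ny),$$
where $\sigma=0$ outside the disks. Both $\sigma$ and $\sigma_x$ are $O(1/N)$. So for large $N$ the isotopy is small, and (1) holds along the new torus with $f_x$ in place of $\partial_x$.

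If $T$ were tangent to the new torus at some point, comparing $x$- and $y$-components would give $T=af_y$ there. Then
$$n=a\sigma_y=\rho\,m\,e'(Ny)+O(1/N).$$
By (2) and compactness, this is impossible for large $N$. ∎

## 5. The zigzag

The last step uses one model curve. Fix a smooth 1-periodic function $\chi\ge0$ with mean 1 that vanishes on $[0,\frac12]$. Let $g$ be a 1-periodic function with
$$g'=\chi-1 .$$

Call $c\colon\mathbb R\to\mathbb R^3$ a *periodic curve* if it is an injective immersion with $c(s+1)=c(s)+(1,0,0)$. Equivalently, $c$ is a lift of an embedded circle of degree one in $(\mathbb R/\mathbb Z)\times\mathbb R^2$. We write $(y,t,w)$ for the coordinates of $\mathbb R^3$.

**Lemma.** *Let $H,\delta>0$. There are constants $\varepsilon>0$ and $K>H+\varepsilon$, and an isotopy through periodic curves in $\{|w|<\delta\}$ from $(s,0,0)$ to a curve $(\eta(s),\zeta(s),\mu(s))$ satisfying*
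$$\mu\eta'\ge0,\qquad (\chi\circ\eta)\,\eta'=\chi,\qquad \zeta'=(K-\mu)\eta'+\varepsilon(1-\chi). \tag{3}$$

*Proof.* Choose a smooth function $\eta$ with $\eta(s+1)=\eta(s)+1$ and only nondegenerate critical points. Require that it is the identity on $[\frac12,1]$ and maps $[0,\frac12]$ into itself. This gives $(\chi\circ\eta)\eta'=\chi$. Let $\eta$ go back and forth so often on $[0,\frac12]$ that $\int_0^1|\eta'|>1+H/\delta$.

Put
$$\mu=\delta\tanh\eta',\qquad K=\int_0^1\mu\eta',\qquad \hat\zeta(s)=\int_0^s(K-\mu)\eta' .$$
Then $|\mu|<\delta$ and $\mu\eta'\ge0$. The inequality $r\tanh r\ge|r|-1$ gives $K>H$. The function $\hat\zeta$ is 1-periodic, by the choice of $K$.

Consider the linear homotopy
$$(1-\tau)(s,0,0)+\tau(\eta,\hat\zeta,\mu),\qquad 0\le\tau\le1 .$$
Along each of these curves, the function $\ell=Ky-t$ has derivative $(1-\tau)K+\tau\mu\eta'$. This is positive except when $\tau=1$ and $s$ is one of the isolated critical points of $\eta$. So $\ell$ is strictly increasing, and each curve is injective. At the exceptional points $\mu'=\delta\eta''\neq0$, so each curve is also immersed.

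Embeddings of a circle form an open set. So for small $\varepsilon\in(0,K-H)$ we can continue the isotopy by deforming $\hat\zeta$ linearly to $\zeta=\hat\zeta-\varepsilon g$. This gives (3). ∎

**Step 3.** *A torus as in Step 2 can be made transverse by a small isotopy.*

*Proof.* **Coordinates.** By (1), the cooriented hyperplane field $T\Sigma\oplus\langle T\rangle$ nowhere contains $\mathcal D$. So there is a section $U$ of $\mathcal D$, defined near $\Sigma$, that is transverse to it along $\Sigma$.

Define coordinates $(x,y,t,w)$ near $\Sigma$ by flowing from $(x,y)\in\Sigma$ for time $t$ along an extension of $T$, and then for time $w$ along $U$. Then $\partial_w=U\in\mathcal D$ everywhere, and $\partial_t=T$ along $\Sigma$. By (1), near $\Sigma$ we have $\partial_x\notin\mathcal E$, and $\mathcal D$ is complementary to $\langle\partial_x,\partial_t\rangle$. Hence there are functions $h,k$ with
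$$\mathcal D=\langle\,\partial_w,\ \partial_y-k\,\partial_x-h\,\partial_t\,\rangle=\ker(dx+k\,dy)\cap\ker(dt+h\,dy).$$
A surface in this neighborhood is transverse exactly when
$$\omega=(dx+k\,dy)\wedge(dt+h\,dy)$$
is nowhere zero on it.

The bracket of the two spanning fields is $-k_w\partial_x-h_w\partial_t$. By the Engel condition it is a nonzero vector of $\mathcal E$. Since $\partial_x\notin\mathcal E$, this forces $h_w\ne0$. After multiplying $w$ by a nonzero constant and shrinking the neighborhood, we may assume that
$$h_w\ge1 . \tag{4}$$

Put $h_0(x,y)=h(x,y,0,0)$ and choose $H>\max|h_0|$. Take $\delta>0$ as small as we wish, and small enough that $\{|t|,|w|\le\delta\}$ lies in the neighborhood. Apply the Lemma, and write $(\eta_\tau,\zeta_\tau,\mu_\tau)$, $0\le\tau\le1$, for its isotopy.

**The isotopy.** First move $\Sigma$ through the embeddings
$$(x,y)\longmapsto\Big(x,\ \tfrac1N\eta_\tau(Ny),\ \tfrac1N\zeta_\tau(Ny),\ \mu_\tau(Ny)\Big).$$
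Each is the product of the $x$-circle with an embedded circle. Then apply the shears
$$(x,y,t,w)\longmapsto\Big(x,\ y,\ t+\tfrac\tau N\big(K+h_0(x,y)\big)g(Ny),\ w\Big),\qquad 0\le\tau\le1,$$
which are diffeomorphisms of $\Sigma\times\mathbb R^2$.

Throughout, $x$ is fixed, $y$ and $t$ change by $O(1/N)$, and $|w|<\delta$. So for large $N$ this is a small isotopy inside the neighborhood. It ends at $F(x,y)=(x,\bar y,\bar t,\bar w)$, where
$$\bar y=y+\frac{\eta-s}{N},\qquad \bar t=\frac{\zeta+\big(K+h_0(x,\bar y)\big)\,g(\eta)}{N},\qquad \bar w=\mu, \tag{5}$$
and $\eta,\zeta,\mu$ are evaluated at $s=Ny$.

**Transversality.** Below, $h_0$ is evaluated at $(x,\bar y)$ and $\chi$ at $s$. We have $\bar y_x=0$, $\bar y_y=\eta'$ and $\bar t_x=O(1/N)$. Hence
$$\omega(F_x,F_y)=\bar t_y+h(F)\,\eta'+O(1/N).$$
By (3), $(g\circ\eta)'=\chi-\eta'$, and so
$$\begin{aligned}\bar t_y&=\zeta'+(K+h_0)(\chi-\eta')+O(1/N)\\ &=-(h_0+\mu)\eta'+\varepsilon+(K+h_0-\varepsilon)\chi+O(1/N).\end{aligned}$$
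By (4) and the mean value theorem, $h(x,\bar y,0,\mu)=h_0+\kappa\mu$ for some $\kappa\ge1$. Since $\mu\eta'\ge0$ and $\bar t=O(1/N)$,
$$h(F)\,\eta'\ge(h_0+\mu)\eta'+O(1/N).$$
Adding these, and using $K+h_0-\varepsilon>0$ and $\chi\ge0$, we obtain
$$\omega(F_x,F_y)\ge\varepsilon+O(1/N).$$
So $F$ is transverse for large $N$. ∎

Concatenating the small isotopies of Steps 1, 2 and 3 proves Theorem 1. ∎

**Remark.** The pair $(F_x,F_y)$ orients $TM/\mathcal D$ in the same way as $(\partial_x,T)$. Since $T$ may be replaced by $-T$, either orientation of $\Sigma$ can be made the positively transverse one.

## 6. Complement: infinitely many transverse representatives

Varying the phase in (5) also gives Gompf's non-uniqueness theorem. The invariant used below is the self-linking class of [Go] and [K]. Two tori are *transversely isotopic* if they are isotopic through transverse tori, for some choice of parametrizations.

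**Theorem 2** (Gompf [Go, Theorem 1.4]). *Let $\Sigma$ be a torus with trivial normal bundle in an Engel manifold $M$. After a small isotopy, $\Sigma$ has a neighborhood $V$ in which small isotopies take it to infinitely many transverse tori, no two of which are transversely isotopic in $V$. If $[\Sigma]=0$ in $H_2(M;\mathbb Z)$, no two are transversely isotopic in $M$.*

*Proof.* Take $\Sigma$ as in Step 2, and let $V\cong\Sigma\times\mathbb R^2$ be a coordinate neighborhood as in Step 3. Fix an integer $j$ and use the phase $s=Ny+jx$ in (5).

The first isotopy now runs through the preimages of the circles of the Lemma under the submersion
$$(x,y,t,w)\longmapsto(Ny+jx,\ Nt,\ w),$$
and the shear uses $g(Ny+jx)$. The computation of $F_y$ is unchanged. The vector $F_x$ is still $\partial_x+O(1/N)$ modulo $\partial_w\in\mathcal D$. So for each $j$ and all large $N$, a small isotopy takes $\Sigma$ to a transverse torus $\Sigma_{j,N}$.

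**Framings.** Let $q$ be the writhe of the model circle $(\eta,\zeta,\mu)$, projected along $\partial_w$. For $\varepsilon=0$ this projection is injective, with an ordinary cusp at each critical point of $\eta$. Center the parameter and coordinates at such a point, and let $\lambda\ne0$ be the value of $\eta''$ there. To leading order the curve is
$$(y,\ell,w)=\big(\tfrac12\lambda s^2,\ \tfrac13\delta\lambda^2s^3-\varepsilon s,\ \delta\lambda s\big).$$
So for small $\varepsilon>0$ each cusp becomes exactly one crossing, and there are no others. Changing the sign of $\lambda$ rotates this picture about the $\ell$-axis, so all crossings have the same sign. Since $\eta$ has critical points, $q\ne0$.

Frame $\Sigma_{j,N}$ by $W$ and transport the framing back to $\Sigma$ along the isotopy. The shear preserves $\partial_w$, and the sections $W$ and $\partial_w$ of $\mathcal D|_V$ differ by a fixed map $V\to S^1$. So the result differs from a fixed framing of $\Sigma$ by the class
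$$\pm q\,\big(j[dx]+N[dy]\big)\in H^1(\Sigma;\mathbb Z), \tag{6}$$
with a fixed sign.

**The invariant.** If $[\Sigma]=0$, put $P=M$. Otherwise embed $V$ smoothly in $P=\mathbb R^4$. For a nullhomologous torus $S\subset P$, there is an exact sequence with integer coefficients
$$H^1(P)\to H^1(P\setminus S)\to H^0(S)\xrightarrow{\,0\,}H^2(P).$$
It gives a class in $H^1(P\setminus S)$ with value $\pm1$ on a meridian, unique up to sign and the image of $H^1(P)$.

If $S$ is transverse, restrict this class to the pushoff of $S$ along $W$. This defines, up to sign, an element $\operatorname{sl}(S)$ of the free abelian group
$$Q=\operatorname{coker}\big(H^1(P)\to H^1(S)\big)/\text{torsion}.$$
Its divisibility is unchanged by transverse isotopies in $V$, and also by those in $M$ when $P=M$. Moreover $Q\ne0$, because classes restricted from $P$ have zero cup product on the nullhomologous torus $S$.

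By (6), $\operatorname{sl}(\Sigma_{j,N})$ is the image in $Q$ of $b\pm q(j[dx]+N[dy])$ for a fixed class $b$. Let $d>0$ be coprime to $q$. This element is divisible by $d$ for all $(j,N)$ in a suitable residue class modulo $d$. The admissible pairs in that class do not all lie on one line, so for some of them the element is nonzero. Since $d$ can be arbitrarily large, the tori $\Sigma_{j,N}$ realize infinitely many divisibilities. ∎
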